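# The union of r intersecting families: a proof of the Ellis–Lifshitz conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1973 Erdős asked for the maximum size of a union of $r$ intersecting families of $k$-subsets of an $n$-set. Ellis and Lifshitz proved that $r$ stars are optimal for $n\ge 2k+C(r)k^{2/3}$, and conjectured that $n\ge 2k+C(r)\sqrt k$ suffices. We prove this conjecture and find the correct dependence on $r$. Stars are uniquely optimal if $n-2k\ge 300\sqrt{rn}$, and, degenerate cases aside, they are not optimal if $n-2k\le \sqrt{rn}/300$. The proof combines Kupavskii's weighted diversity method with a Harris-type inequality for slices of the Boolean cube.

## 1. Introduction

A family of sets is *intersecting* if any two of its members meet. A *star* consists of all sets containing a given point. Throughout, $r\ge2$, $k\ge 1$ and $n\ge\max\{2k,k+r\}$.

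Erdős [2] asked how large a union of $r$ intersecting subfamilies of $\binom{[n]}k$ can be. Equivalently, how many vertices of the Kneser graph can be properly coloured with $r$ colours? We say that *stars are optimal* if all intersecting $\mathcal F_1,\dots,\mathcal F_r\subset\binom{[n]}k$ satisfy
$$|\mathcal F_1\cup\dots\cup\mathcal F_r|\le\binom nk-\binom{n-r}k .$$
They are *uniquely optimal* if, in addition, equality holds only when the union consists of all $k$-sets meeting a fixed $r$-set.

### Previous results

* Frankl and Füredi [6] proved that stars are uniquely optimal for $r=2$ and $n>\frac{3+\sqrt5}2k$. They also showed that stars are not optimal for $r=2$ when $k$ is large and $n\le 2k+c\sqrt k$, with $c>0$ a small constant. This disproved a conjecture of Erdős.
* Ellis and Lifshitz [1] proved unique optimality for $n\ge 2k+C(r)k^{2/3}$, with an unspecified constant $C(r)$. They conjectured that $k^{2/3}$ can be replaced by $\sqrt k$.
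* Bounds explicit in $r$ follow from work on the Erdős Matching Conjecture. Stars are optimal for $n\ge(2r+1)k-r$ by Frankl [5], and for $n\ge\frac53rk-\frac23r$ and large $r$ by Frankl and Kupavskii [7]. Even the full Matching Conjecture gives nothing for $n<(r+1)k$.

To our knowledge these are the best previous bounds.

### New results

**Theorem 1.**

(a) *If $n-2k\ge300\sqrt{rn}$, then stars are uniquely optimal.*

(b) *If $n-2k\le\frac1{300}\sqrt{rn}$, then stars are not optimal.*

Thus the threshold for $n-2k$ is determined up to an absolute constant factor. A simpler argument gives a better range when $r$ is much larger than $k$.

**Theorem 2.** *If $n-r\ge 3k\ln(9n/k)$, then stars are uniquely optimal.*

**Corollary 3.** *For all $k$ and $r$, stars are uniquely optimal whenever*
$$n\ge 2k+r+10^5\sqrt{rk}.$$

This proves the Ellis–Lifshitz conjecture. It also replaces the bounds of order $rk$ by one of order $r+k$. For comparison, when $n\le 2k+r-2$, all of $\binom{[n]}k$ is a union of $r$ intersecting families. We have not optimised the constants, and we do not determine the maximum below the threshold.

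### Method

The *diversity* $\gamma(\mathcal F)$ is the number of members of $\mathcal F$ that avoid a point of maximum degree. We use the following idea of Kupavskii [10], which builds on [4, 11]. An intersecting family of large diversity is noticeably smaller than a star. In a family of small diversity, the sets avoiding the centre can be exchanged for a larger number of sets containing it. Hence the Erdős–Ko–Rado bound survives even when the sets avoiding the centre receive extra weight. In [10] this yields degree versions of the Erdős–Ko–Rado theorem. Here it yields an Erdős–Ko–Rado bound for a measure that treats the $r$ centres differently from all other points (Lemma 8).

To combine the $r$ families we use a correlation inequality, as Kleitman [9] did for the non-uniform problem and as Ellis and Lifshitz did in [1]. They pass to a product measure, which costs an error $\exp(-\Theta(D^2/n))$ when the set size is shifted by $D$. We prove a correlation inequality directly on slices, with error $2^{1-D}$ (Lemma 6). This is small enough for a final exchange argument, similar to those in [1, 10], to give the exact result.

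## 2. Preliminaries

Write $\mathcal A^{(t)}$ for the family of $t$-element members of $\mathcal A$. For a ground set $X$, let
$$\sigma^X_t(\mathcal A)=\Big|\mathcal A\cap\binom Xt\Big|\Big/\binom{|X|}t .$$
We omit $X$ when it is clear. This density is non-increasing in $t$ for a down-set and non-decreasing for an up-set. Let $\mu_p$ be the law of a random set containing each point independently with probability $p$.

Besides the Erdős–Ko–Rado theorem [3], we use three known results.

**Kruskal–Katona theorem, in Lovász's form [12].** *If $\mathcal A$ consists of $\binom xb$ sets of size $b$, where $x\ge b$ is real, and $1\le a\le b$, then at least $\binom xa$ sets of size $a$ are contained in members of $\mathcal A$.*

**Harris's inequality [8].** *Non-increasing functions $f,g$ on $2^J$ satisfy $\mathbb E fg\ge\mathbb Ef\,\mathbb Eg$ under $\mu_p$.*

For the third, put
$$\mathcal H_u=\{S\subset[n]:1\in S,\ S\cap[2,u+1]\ne\emptyset\}\cup\{S\subset[n]:[2,u+1]\subset S\}.$$

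**Diversity theorem (Kupavskii–Zakharov [11], strengthening Frankl [4]).** *Let $3\le u\le t<n/2$ be integers. If $\mathcal F\subset\binom{[n]}t$ is intersecting and $\gamma(\mathcal F)\ge\binom{n-u-1}{t-u}$, then*
$$|\mathcal F|\le\binom{n-1}{t-1}-\binom{n-u-1}{t-1}+\binom{n-u-1}{t-u}=|\mathcal H_u^{(t)}|.$$

For $u=3$ and $p=t/n<1/2$, direct calculation gives
$$\sigma_t^{[n]}(\mathcal H_3)=\frac tn-\frac{t(n-t)(n-2t)}{n(n-1)(n-2)}\le 3p^2-2p^3. \tag{1}$$

The next lemma gives the exchange rates that we need.

**Lemma 4.** *Let $|X|=N>a+b$ with $a,b\ge1$. Let $\mathcal B\subset\binom Xb$ have density $\beta=\sigma_b(\mathcal B)$, and let $\Gamma$ be the family of $a$-subsets of $X$ that are disjoint from some member of $\mathcal B$. Then:*

(i) *$\sigma_a(\Gamma)\ge\beta^{a/(N-b)}$.*

(ii) *If $b\ge3$ and $|\mathcal B|\le\binom{N-3}{b-3}$, then $\sigma_a(\Gamma)\ge\left(\frac{N-a}b\right)^3\beta$.*

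*Proof.* We may assume $\mathcal B\neq\emptyset$. Write $|\mathcal B|=\binom x{N-b}$ with $N-b\le x\le N$. The numbers $y_i=\frac{x-i}{N-i}$, for $0\le i<N-b$, are positive and non-increasing, and their product is $\beta$. Applying Kruskal–Katona to the complements of the members of $\mathcal B$ gives $\sigma_a(\Gamma)\ge y_0\cdots y_{a-1}$. This implies (i).

In (ii) we have $x\le N-3$, so
$$\frac{\sigma_a(\Gamma)}\beta\ge\prod_{i=a}^{N-b-1}\frac{N-i}{N-3-i}=\frac{(N-a)(N-a-1)(N-a-2)}{b(b-1)(b-2)}\ge\Big(\frac{N-a}b\Big)^3.\qquad\square$$

### Setup for Theorems 1(a) and 2

Suppose that $\mathcal F_1,\dots,\mathcal F_r\subset\binom{[n]}k$ are intersecting and that their union has at least $\binom nk-\binom{n-r}k$ members. To prove unique optimality, it suffices to find an $r$-set meeting every member of the union.

Let $\mathcal U_i\subset2^{[n]}$ be the up-set generated by $\mathcal F_i$. It is intersecting. Let
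$$\mathcal G=2^{[n]}\setminus(\mathcal U_1\cup\dots\cup\mathcal U_r).$$
Then $\mathcal G$ is a down-set with $|\mathcal G^{(k)}|\le\binom{n-r}k$. By Kruskal–Katona,
$$|\mathcal G^{(t)}|\le\binom{n-r}t\qquad\text{for all }t\ge k. \tag{2}$$

## 3. A Harris inequality on slices

Two down-sets can be negatively correlated on a slice. We show that moving down a little compensates for this.

**Lemma 5.** *Let $|X|=N$, and let $t\ge0$ and $D\ge1$ be integers with $t+2D\le N$. Put $\theta=1/(e^{D^2/(6N)}-1)$. Any down-sets $\mathcal A,\mathcal B\subset 2^X$ satisfy*
$$\sigma_t(\mathcal A\cap\mathcal B)\ge\sigma_{t+D}(\mathcal A)\,\sigma_{t+2D}(\mathcal B)-\theta\big(\sigma_{t+D}(\mathcal B)-\sigma_{t+2D}(\mathcal B)\big)-(1+\theta)2^{-D}. \tag{3}$$

*Proof.* We may assume $\mathcal A\ne\emptyset$. We bias a random ordering of $X$ towards $\mathcal A$ and then couple it with a uniform ordering.

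*The bias.* For an ordering $\pi$ of $X$, let $\pi[s]$ be the set of its first $s$ elements. Let $T(\pi)=\max\{s:\pi[s]\in\mathcal A\}$, so that $\pi[s]\in\mathcal A$ exactly when $s\le T(\pi)$. Put $\delta=D/(6N)$ and
$$w(\pi)=\theta\exp\big(\delta\min\{D,\max\{0,T(\pi)-t\}\}\big).$$
Since $\theta e^{\delta D}=1+\theta$, we have
$$\theta+\mathbf 1\{\pi[t+D]\in\mathcal A\}\le w(\pi)\le\theta+\mathbf 1\{\pi[t]\in\mathcal A\}. \tag{4}$$
Suppose that $\pi'$ arises from $\pi$ by moving one element to a later position. Then $\pi'[s-1]\subset\pi[s]$ for every $s\geq 1$. Hence $T(\pi')\ge T(\pi)-1$, and
$$w(\pi')\ge e^{-\delta}w(\pi). \tag{5}$$

Let $\Pi$ be a random ordering, chosen with probability proportional to $w$. Expose it from the last position to the first. We view this as deleting elements one at a time from a set $Y$, which initially equals $X$.

Fix a history with $|Y|=s$, and fix $y\in Y$. Moving $y$ to position $s$ is an $s$-to-one map from the orderings consistent with the history onto those that also have $y$ in position $s$. By (5), the conditional probability that $y$ is deleted next is therefore at least $e^{-\delta}/s$.

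Consequently, $\Pi$ can be generated as follows. Each step is independently *ordinary* with probability $e^{-\delta}$ and *exceptional* otherwise. An ordinary step deletes a uniformly random element of $Y$. An exceptional step deletes an element according to the residual distribution, which depends on the history. The number $\xi$ of exceptional steps satisfies
$$\mathbb P(\xi>D)\le\binom ND\delta^D\le(e/6)^D\le2^{-D}.$$

*The coupling.* We maintain a second set $Z\supset Y$, also initially equal to $X$.

* In an ordinary step, delete uniformly random elements from $Z$, one at a time, until an element of $Y$ has been deleted. This element is uniform in $Y$, and we delete it from $Y$ too.
* In an exceptional step, leave $Z$ unchanged.
* Once $Y$ is empty, delete the remaining elements of $Z$ in uniformly random order.

Every deletion from $Z$ is uniform given the entire past. Thus $Z_s$, the value of $Z$ when it has size $s$, is a uniformly random $s$-subset of $X$.

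The size of $Z\setminus Y$ increases only in exceptional steps, and then by one. So if $\xi\le D$, we have $|Z|\le t+2D$ when $Y$ reaches size $t+D$, and hence $\Pi[t+D]\subset Z_{t+2D}$. Since $\mathcal B$ is a down-set,
$$\mathbb P(\Pi[t+D]\in\mathcal B)\ge\sigma_{t+2D}(\mathcal B)-2^{-D}.$$

*Conclusion.* Let $\mathbb E$ denote expectation over a uniform ordering $\pi$. Multiplying the last inequality by $\mathbb Ew$ and using (4), we get
$$\mathbb E\big[w(\pi)\mathbf 1\{\pi[t+D]\in\mathcal B\}\big]\ge\big(\theta+\sigma_{t+D}(\mathcal A)\big)\sigma_{t+2D}(\mathcal B)-(1+\theta)2^{-D}.$$
Now $\pi[t+D]\in\mathcal B$ implies $\pi[t]\in\mathcal B$. So by (4) the left side is at most $\theta\sigma_{t+D}(\mathcal B)+\sigma_t(\mathcal A\cap\mathcal B)$. This proves (3). $\square$

Next fix a partition $[n]=J\sqcup X$ with $|X|=N$, and fix $q\in(0,1)$. Let $\nu_t$ be the law of $U\cup V$, where $U\subset J$ has law $\mu_q$ and $V$ is an independent uniform $t$-subset of $X$. For $\mathcal A\subset2^{[n]}$ and $U\subset J$, write
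$$\mathcal A(U)=\{V\subset X:U\cup V\in\mathcal A\}.$$
Then $\nu_t(\mathcal A)=\mathbb E_U\,\sigma^X_t(\mathcal A(U))$.

**Lemma 6.** *Let $t,D,\theta$ be as in Lemma 5. If $\mathcal A,\mathcal B\subset2^{[n]}$ are down-sets with $\nu_{t+2D}(\mathcal A)\ge\theta$ and $\nu_{t+2D}(\mathcal B)\ge\theta$, then*
$$\nu_t(\mathcal A\cap\mathcal B)\ge\nu_{t+2D}(\mathcal A)\,\nu_{t+2D}(\mathcal B)-2^{1-D}.$$

*Proof.* Apply (3) to $\mathcal A(U)$ and $\mathcal B(U)$, and average over $U$. Both $\sigma_{t+D}(\mathcal A(U))$ and $\sigma_{t+2D}(\mathcal B(U))$ are non-increasing in $U$. By Harris's inequality, (3) therefore holds with $\nu$ in place of $\sigma$.

Put
$$a=\nu_{t+2D}(\mathcal A),\quad b=\nu_{t+2D}(\mathcal B),\quad a'=\nu_{t+D}(\mathcal A)-a,\quad b'=\nu_{t+D}(\mathcal B)-b.$$
The statement is symmetric in $\mathcal A$ and $\mathcal B$, so we may assume $a'\ge b'\ge0$. As $\theta\le b\le1$,
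$$\nu_t(\mathcal A\cap\mathcal B)\ge ab+a'b-\theta b'-2^{1-D}\ge ab-2^{1-D}.\qquad\square$$

**Proposition 7.** *Let $n\ge90000r$ and $\varepsilon=2^{-3\sqrt n}$. Let $m,\ell\ge0$ be integers with $m+25\sqrt{rn}\le\ell\le N$. If $\mathcal A_1,\dots,\mathcal A_r\subset 2^{[n]}$ are down-sets with $\nu_\ell(\mathcal A_i)\ge\frac12$ for all $i$, then*
$$\nu_m(\mathcal A_1\cap\dots\cap\mathcal A_r)\ge(1-r\varepsilon)\prod_{i=1}^r\nu_\ell(\mathcal A_i).$$

*Proof.* We merge the families along a balanced binary tree. Let $h=\lceil\log_2r\rceil$, so that $2^h<2r$. Put $t_0=\ell$ and, for $1\le j\le h$,
$$D_j=\big\lfloor2.5\sqrt{2^jn}\big\rfloor\ge2.45\sqrt{2^jn},\qquad t_j=t_{j-1}-2D_j .$$
Since $2\sum_jD_j\le5\sqrt{2rn}/(1-2^{-1/2})<25\sqrt{rn}$, we have $t_h\ge m$. It therefore suffices to prove, by induction on $j$, that
$$\nu_{t_j}\Big(\bigcap_{i\in I}\mathcal A_i\Big)\ge(1-\varepsilon)^{|I|-1}\prod_{i\in I}\nu_\ell(\mathcal A_i)\qquad\text{whenever }I\subset[r],\ 1\le|I|\le2^j. \tag{6}$$

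For $|I|=1$ this follows from monotonicity. Otherwise $j\ge1$. Split $I$ into two non-empty parts of size at most $2^{j-1}$, and let $a,b$ be the $\nu_{t_{j-1}}$-measures of the two corresponding intersections. Since $(1-\varepsilon)^r\ge\frac12$, the induction hypothesis gives
$$a,b\ge\tfrac12\cdot2^{-2^{j-1}}\ge2^{-2^j}.$$
We also have $D_j^2/(6N)\ge2^j$, so the value of $\theta$ for $D=D_j$ is at most $1/(e^{2^j}-1)\le2^{-2^j}$. By Lemma 6, the left side of (6) is at least
$$ab-2^{1-D_j}\ge ab\,\big(1-2^{1+2^{j+1}-D_j}\big).$$
Finally, $2^j<2r\le n/45000$ gives $2^j\le\sqrt{2^jn}/200$. Hence
$$D_j-1-2^{j+1}\ge2.4\sqrt{2^jn}\ge3\sqrt n.$$
The left side of (6) is thus at least $(1-\varepsilon)ab$, which completes the induction. $\square$

## 4. Proof of Theorem 1(a)

We use the setup of Section 2. Put $\rho=\sqrt{r/n}$. The hypothesis says that $k\le(\frac12-150\rho)n$. In particular $\rho<1/300$, $n>90000r$ and $\rho n>300r$. Define
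$$m=\lfloor(\tfrac12-100\rho)n\rfloor,\quad \ell=\lceil(\tfrac12-75\rho)n\rceil,\quad L=\ell+r,\quad q=\tfrac12-101\rho,\quad N=n-r .$$
Then
$$k\le m,\qquad m+25\sqrt{rn}\le\ell\le N,\qquad L\le(\tfrac12-74\rho)n,\qquad \tfrac17<q\le\frac{m-r}n. \tag{7}$$

Call an index $i\in[r]$ *central* if $\gamma(\mathcal U_i^{(L)})<\binom{n-4}{L-3}$. For central $i$, let its *centre* $c_i$ be a point of maximum degree in $\mathcal U_i^{(L)}$, and put
$$\beta_i=\sigma_L^{[n]\setminus\{c_i\}}(\mathcal U_i).$$
For non-central $i$, put $\beta_i=\frac12$.

Choose an $r$-set $J$ containing all the centres, and let $X=[n]\setminus J$. Define $\nu_t$ using this partition and this $q$.

### Step 1. A weighted diversity bound

We first compare $\nu_\ell$ with the slice of $L$-sets. Let $S$ have law $\nu_\ell$, and let $W$ be a uniform $L$-subset of $[n]$. Expose the points of $J$ one at a time. Whatever the previous outcomes, each lies in $W$ with conditional probability at least $(L-r)/n\ge q$. Given $W\cap J$, the set $W\cap X$ is a uniform subset of $X$ of some size at least $\ell$, so a random $\ell$-subset of it is uniform in $\binom X\ell$.

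Hence $S$ and $W$ can be coupled so that $S\subset W$. The same argument applies if both sets are conditioned to contain a given $c\in J$, or both are conditioned to avoid it. For every up-set $\mathcal U$ and every $c\in J$, we obtain
$$\begin{aligned}
\mathbb P(S\in\mathcal U)&\le\mathbb P(W\in\mathcal U),\\
\mathbb P(S\in\mathcal U\mid c\in S)&\le\mathbb P(W\in\mathcal U\mid c\in W),\\
\mathbb P(S\in\mathcal U\mid c\notin S)&\le\mathbb P(W\in\mathcal U\mid c\notin W).
\end{aligned}\tag{8}$$

**Lemma 8.** *For every $i$ we have $\nu_\ell(\mathcal U_i)\le q-\rho\beta_i$.*

*Proof.* Suppose first that $i$ is not central. Put $z=74\rho<\frac14$, so that $L/n\le\frac12-z$. The function $3p^2-2p^3$ is increasing on $[0,1]$. So (8), the diversity theorem and (1) give
$$\nu_\ell(\mathcal U_i)\le\tfrac12-\tfrac32z+2z^3\le\tfrac12-\tfrac{11}8z=\tfrac12-101.75\rho\le q-\tfrac\rho2 .$$

Now let $i$ be central, and put $\kappa=(n-L)/L$. Apply Lemma 4(ii) on the ground set $[n]\setminus\{c_i\}$, with $a=L-1$ and $b=L$, to the members of $\mathcal U_i^{(L)}$ that avoid $c_i$. Since $\mathcal U_i$ is intersecting, it contains no set $V\cup\{c_i\}$ with $V\in\Gamma$. Therefore
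$$\mathbb P(W\in\mathcal U_i\mid c_i\in W)\le1-\kappa^3\beta_i .$$
By (8),
$$\nu_\ell(\mathcal U_i)\le q(1-\kappa^3\beta_i)+(1-q)\beta_i=q-\big(q\kappa^3-(1-q)\big)\beta_i .$$
Put $x=148\rho<\frac12$ and $y=2x/(1+x^2)$. Then $y\ge1.6x>202\rho$ and $\kappa\ge\frac{1+x}{1-x}$, so
$$\kappa^2\ge\frac{1+y}{1-y}\ge\frac{1+202\rho}{1-202\rho}=\frac{1-q}q .$$
Hence $q\kappa^3-(1-q)\ge(1-q)(\kappa-1)\ge x\ge\rho$. $\square$

### Step 2. Every family is very close to a star

For $m-r<s\le m$, (7) gives
$$\binom N{s-1}\Big/\binom Ns=\frac s{N-s+1}\ge\frac{m-r}{n-m}\ge\frac q{1-q}>\frac17. \tag{9}$$
Each $\mathcal G(U)$ is a down-set. So by (2) and (9),
$$\begin{aligned}
\binom Nm\ge|\mathcal G^{(m)}|&=\sum_{U\subset J}\binom N{m-|U|}\sigma^X_{m-|U|}(\mathcal G(U))\\
&\ge\binom Nm\sum_{U\subset J}\Big(\frac q{1-q}\Big)^{|U|}\sigma^X_m(\mathcal G(U))
=\binom Nm\frac{\nu_m(\mathcal G)}{(1-q)^r}.
\end{aligned}$$
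Thus $\nu_m(\mathcal G)\le(1-q)^r$.

By Lemma 8, the down-sets $\mathcal A_i=2^{[n]}\setminus\mathcal U_i$ satisfy $\nu_\ell(\mathcal A_i)\ge(1-q)(1+\rho\beta_i)\ge\frac12$. Their intersection is $\mathcal G$, so Proposition 7 yields
$$(1-r\varepsilon)\prod_{i=1}^r(1+\rho\beta_i)\le1 .$$
It follows that $\rho\beta_i\le2r\varepsilon$ for every $i$. As $r=\rho^2n$, we get
$$7\beta_i\le14\rho n\,2^{-3\sqrt n}\le2^{-\sqrt n}. \tag{10}$$
In particular, every index is central.

For $U\subset J\setminus\{c_i\}$ with $|U|\le1$, define
$$\mathcal B_{i,U}=\Big\{V\in\binom X{m-|U|}:U\cup V\in\mathcal U_i\Big\}.$$
Given $c_i\notin S$, the event $U\subset S$ has probability at least $q$ and is independent of $S\cap X$. Since $\mathcal U_i$ is an up-set, (8) gives
$$q\,\sigma^X_{m-|U|}(\mathcal B_{i,U})\le q\,\sigma^X_\ell(\mathcal U_i(U))\le\mathbb P(S\in\mathcal U_i\mid c_i\notin S)\le\beta_i .$$
By (10) and $q>\frac17$,
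$$\sigma^X_{m-|U|}(\mathcal B_{i,U})\le2^{-\sqrt n}. \tag{11}$$

Suppose that some $j\in J$ is not a centre. Count the members of $\mathcal G^{(m)}$ whose intersection with $J$ is $\emptyset$ or $\{j\}$. By (11) and (9),
$$|\mathcal G^{(m)}|\ge\big(1-r2^{-\sqrt n}\big)\left(\binom Nm+\binom N{m-1}\right)\ge\tfrac87\big(1-r2^{-\sqrt n}\big)\binom Nm>\binom Nm .$$
This contradicts (2). So the $r$ centres are distinct, and we may relabel the points so that $J=[r]$ and $c_i=i$.

### Step 3. The exchange

Let
$$\mathcal M_i=\Big\{V\in\binom X{m-1}:V\cup\{i\}\notin\mathcal U_i\Big\}.$$
Fix $U\subset J\setminus\{i\}$ with $|U|\le1$, and put $a=m-1$ and $b=m-|U|$. Since $\mathcal U_i$ is intersecting, $\mathcal M_i$ contains every $a$-subset of $X$ that is disjoint from a member of $\mathcal B_{i,U}$. Moreover,
$$1-\frac a{N-b}\ge\frac{n-r-2m}n\ge199\rho .$$
As $\rho\sqrt n=\sqrt r$, Lemma 4(i) and (11) give
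$$\sigma_a(\mathcal M_i)\ge2^{199\sqrt r}\sigma_b(\mathcal B_{i,U}).$$
Together with (9), this implies
$$|\mathcal M_i|\ge\tfrac17\,2^{199\sqrt r}|\mathcal B_{i,U}|\ge2r|\mathcal B_{i,U}| .$$
For each $i$ there are $r$ choices of $U$, so
$$\sum_U|\mathcal B_{i,U}|\le\tfrac12|\mathcal M_i|. \tag{12}$$

At least $\binom Nm-\sum_i|\mathcal B_{i,\emptyset}|$ members of $\mathcal G^{(m)}$ avoid $J$. For each $j\in J$, at least $|\mathcal M_j|-\sum_{i\ne j}|\mathcal B_{i,\{j\}}|$ members meet $J$ exactly in $\{j\}$. Summing and using (12), we get
$$|\mathcal G^{(m)}|\ge\binom Nm+\frac12\sum_{i=1}^r|\mathcal M_i| .$$
By (2), every $\mathcal M_i$ is empty. By (12), so is every $\mathcal B_{i,\emptyset}$. Thus $\mathcal G$ contains all $m$-subsets of $X$, and hence all $k$-subsets of $X$. In other words, $J$ meets every member of $\mathcal F_1\cup\dots\cup\mathcal F_r$. $\square$

## 5. Proof of Theorem 1(b)

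Let $d=n-2k$. If $d\le r-2$, use Kneser's colouring: take the stars at $d+1$ points, together with the family of all $k$-subsets of the other $2k-1$ points. These families cover $\binom{[n]}k$, whereas $r$ stars miss $\binom{n-r}k\ge1$ sets.

Now suppose that $d\ge r-1\ge r/2$. Since $d\le\sqrt{rn}/300$, we have $r\le n/22500$. We use an $r$-part version of the construction of Frankl and Füredi [6]. Partition $[n]$ into blocks $X_1,\dots,X_r$ of sizes $n_i\ge n/(2r)$, and take the intersecting families
$$\mathcal F_i=\Big\{S\in\binom{[n]}k:|S\cap X_i|>n_i/2\Big\}.$$

If $S$ is uncovered, then the integers $y_i=\lfloor n_i/2\rfloor-|S\cap X_i|$ are non-negative and have the fixed sum $s=\sum_i\lfloor n_i/2\rfloor-k\le d/2$. If $s<0$, no set is uncovered. Otherwise the number of possible vectors $(y_i)$ is at most
$$\binom{s+r-1}{r-1}\le\Big(\frac{3ed}r\Big)^{r-1}\le\Big(\frac1{36}\sqrt{\frac nr}\Big)^{r-1}.$$
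Each vector corresponds to at most $\prod_i(2^{n_i}/\sqrt{n_i})\le2^n(2r/n)^{r/2}$ sets. So the number of uncovered sets is at most
$$2^{n+r/2}\,36^{-(r-1)}\sqrt{r/n}. \tag{13}$$

Put $N=n-r\ge n/2$, and let $H$ be the binary entropy function. We use the standard bounds $\binom Nk\ge2^{NH(k/N)}/\sqrt{2N}$ (see [13, Chapter 10]) and $H(x)\ge1-(1-2x)^2$. Since $|N-2k|=|d-r|\le d$ and $d^2/N\le r/2$, they give
$$\binom{n-r}k\ge\frac{2^{n-3r/2}}{\sqrt{2n}}. \tag{14}$$
The ratio of (13) to the right side of (14) is $4^r\sqrt{2r}/36^{r-1}$. This equals $8/9$ for $r=2$ and decreases with $r$. So our families leave fewer sets uncovered than $r$ stars do. $\square$

## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Use the setup of Section 2, and write $\mu=\mu_{1/3}$. It suffices to show that every $\mathcal F_i$ is contained in a star. This is automatic for $k=1$, so let $k\ge2$.

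We use a standard comparison. Let $\mathcal U\subset 2^{[n]}$ be intersecting, and let $\mathcal H$ contain exactly one set from each complementary pair. If $|\mathcal U^{(t)}|\le|\mathcal H^{(t)}|$ for all $t<n/2$, then $\mu(\mathcal U)\le\mu(\mathcal H)$. Indeed, for $t\le n/2$ we have
$$|\mathcal U^{(t)}|+|\mathcal U^{(n-t)}|\le\binom nt=|\mathcal H^{(t)}|+|\mathcal H^{(n-t)}|,$$
and a $t$-set has at least the weight of an $(n-t)$-set. Taking $\mathcal H$ to be a star and using the Erdős–Ko–Rado theorem, we get $\mu(\mathcal U_i)\le\frac13$ for all $i$.

Suppose that $\mathcal F_1$, say, is not contained in a star. Then every point is avoided by some member of $\mathcal F_1$, so $\gamma(\mathcal U_1^{(t)})\ge\binom{n-k-1}{t-k}$ for $k\le t<n/2$. Also, $\mathcal U_1^{(t)}$ is empty for $t<k$. If $k\ge3$, the diversity theorem with $u=k$ and the comparison give $\mu(\mathcal U_1)\le\mu(\mathcal H_k)$. If $k=2$, then $\mathcal F_1$ is a triangle and $\mathcal U_1$ is isomorphic to $\mathcal H_2$. In both cases
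$$\mu(\mathcal U_1)\le\mu(\mathcal H_k)=\frac13-\frac{2^k-2}{3^{k+1}}\le\frac13-\frac2{3^{k+1}} .$$
Harris's inequality now gives $\mu(\mathcal G)\ge(2/3)^r(1+3^{-k})$. On the other hand, by (2),
$$\mu(\mathcal G)\le(2/3)^r+(2/3)^n\sum_{t<k}\binom nt\le(2/3)^r+(2/3)^n(en/k)^k .$$
Hence $(n-r)\ln\frac32\le k\ln(3en/k)$. This contradicts $n-r\ge3k\ln(9n/k)$. $\square$

*Proof of Corollary 3.* Let $C=10^5$.

If $r\le k$, then $d=n-2k\ge C\sqrt{rk}\ge Cr$. Hence
$$rn=2rk+rd\le(2C^{-2}+C^{-1})d^2\le(d/300)^2,$$
and Theorem 1(a) applies.

If $r>k$, then $N=n-r\ge C\sqrt{rk}\ge Ck$. Hence $kn=kr+kN\le(C^{-2}+C^{-1})N^2$. Using $\ln x\le\sqrt x$, we get $3k\ln(9n/k)\le9\sqrt{kn}\le N$, and Theorem 2 applies. $\square$
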